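\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}

\title{Bounds for spherical codes: the top level of the Levenshtein framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova lifted their universal lower bound on the energy of $N$ points on $\Sp^{n-1}$ to a second level, under conditions that must be checked for each pair $(n,N)$. We find where such lifting ends in high dimensions. Let $\mu$ be the distribution of the inner product of two random points. We prove a universal lower bound of the form $(1-o(1))N^2\int_{-1}^s h\,d\mu$, where $s$ is explicit and independent of the absolutely monotone potential $h$. Up to an arbitrarily small change in $s$, this is the value of the full Delsarte--Yudin linear program, uniformly in $N$ and $h$. For steep potentials it exceeds the first and second level bounds exponentially. In every dimension, we lift those bounds until their largest node is arbitrarily close to the linear programming limit, and we show that an exactly optimal quadrature need not exist. As an application, the Cohn--de Courcy-Ireland range of asymptotic optimality of random lattices for the potential $e^{-\alpha|x|^2}$ is extended from $\alpha<4\pi/e$ to $\alpha<\pi^2/2$.
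\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a code, that is, a set of $N\ge2$ points on the unit sphere $\Sp^{n-1}\subset\R^n$, $n\ge3$. For a potential $h:[-1,1]\to[0,\infty]$ put
\[
E_h(C):=\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle),\qquad \cE_h(n,N):=\inf_{|C|=N}E_h(C).
\]
All our potentials are \emph{absolutely monotone}: $h^{(i)}\ge0$ on $[-1,1)$ for all $i\ge0$, and $h(1)=h(1^-)$.

Let $P_j$ be the Gegenbauer polynomials, normalized by $P_j(1)=1$. Denote by $A_{n,h}$ the set of polynomials $f=\sum f_jP_j$ with $f\le h$ on $[-1,1]$ and $f_j\ge0$ for $j\ge1$. The Delsarte--Yudin linear programming (LP) bound \cite{Y,CK} is
\[
\cE_h(n,N)\ge\cW_h(n,N):=\sup_{f\in A_{n,h}}N^2\Bigl(f_0-\frac{f(1)}N\Bigr).
\]

Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{ULB} solved this program in degrees up to a certain $\tau=\tau(n,N)$. Their \emph{universal lower bound} (ULB) is $N^2\sum\rho_ih(\alpha_i)$, with Levenshtein's nodes and weights \cite{Lev}, which do not depend on $h$. In \cite[Theorems 3.16 and 3.17]{Lift} they obtained a second level ULB, with one more node, from polynomials of degree $\tau+4$. It requires a nonlinear system to have a solution with several positivity properties, and the tables of \cite{Lift} list many pairs $(n,N)$ for which this fails.

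For the related problem of maximal codes, the strength of linear programming in high dimensions is now known. The Kabatiansky--Levenshtein bound \cite{KL} was improved exponentially in \cite[Chapter 2]{OAI}, and Salmon \cite{Sal} found the exact exponential rate $\cR(s)$ of the LP bound for codes with inner products at most $s$. Counting close pairs turns these results into energy bounds of order $N^2h(s)e^{-n\cR(s)}$. This is exponentially smaller than the order $N^2h(s)(1-s^2)^{n/2}$ obtained below.

Our goal is the top level of the framework: a single measure, independent of $h$, that gives $\cW_h(n,N)$ with no restriction on the degree. Let $\mu$ be the distribution of the inner product of two independent uniform points. Our main result, Theorem \ref{main}, says that for $\epsilon>0$ and $n\ge n_0(\epsilon)$,
\begin{equation}\label{sandwich}
(1-e^{-cn})\int_{-1}^{s_-}h\,d\mu\le\frac{\cW_h(n,N)}{N^2}\le(1+e^{-cn})\int_{-1}^{s_+}h\,d\mu,
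\qquad \cR(s_\pm)=\frac{\log N}{n-1}\pm\epsilon .
\end{equation}
Here $c=c(\epsilon)>0$, the cardinality $N$ and the potential $h$ are arbitrary, and the left inequality is asserted whenever $s_-$ is defined. An exact statement for all $(n,N)$ is impossible: we show that no measure gives $\cW_h(4,24/2)=\cW_h(4,12)$ for all $h$.

The lower bound in \eqref{sandwich} is the principal new result. In place of Hermite interpolation, we turn a polynomial for the maximal code problem into one for the energy problem by averaging it over Lorentz boosts. We apply this to the kernels of \cite{OAI}, with parameters that attain Salmon's rate. The upper bound follows quickly from Salmon's mass concentration estimate, once that is made uniform as $s\to1$.

Section 2 collects notation and the results we quote. Section 3 treats arbitrary $(n,N)$: it lifts the first and second level bounds whenever their largest node is not already LP-optimal, and it gives the example of $12$ points. Section 4 proves an explicit energy bound by means of boosts. Section 5 deduces \eqref{sandwich}. Section 6 compares the levels for Gaussian potentials and passes to Euclidean space.

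\section{Preliminaries}

\subsection{Gegenbauer polynomials and potentials}

Put $\kappa:=(n-1)/2$. The $P_j$ are orthogonal for the probability measure
\[
d\mu(t)=\gamma_n(1-t^2)^{\kappa-1}dt,\qquad \gamma_n=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma(\kappa)}\le n .
\]
We write $\nu(f)$ for $\int f\,d\nu$, so that $f_0=\mu(f)$, and $\cP_m$ for the polynomials of degree at most $m$. A polynomial is \emph{positive definite} if $f_j\ge0$ for all $j\ge0$; then $|f|\le f(1)$ on $[-1,1]$. The potentials
\[
h_m(t):=\Bigl(\frac{1+t}2\Bigr)^m,\qquad m=0,1,\dots,
\]
have positive Gegenbauer coefficients in degrees $0,\dots,m$. By Bernstein's theorem every absolutely monotone $h$ equals $\sum c_mh_m$ with $c_m\ge0$. An inequality $\nu(h)\ge\sigma(h)$ between positive measures therefore needs to be proved only for the $h_m$.

\subsection{Quasicodes and lower bounds for energy}

We borrow the following term from Cohn and Zhao \cite{CZ}.

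\begin{definition}
A \emph{quasicode} for $(n,N)$ is a positive measure $\nu$ on $[-1,1]$ of mass $1-1/N$ such that $1/N+\nu(P_j)\ge0$ for all $j\ge1$.
\end{definition}

Quasicodes form a weak$^*$ compact set, and they satisfy
\begin{equation}\label{delsarte}
\nu(f)\ge f_0-f(1)/N\qquad\text{for positive definite } f.
\end{equation}
We use the standard duality
\begin{equation}\label{dual}
\cW_h(n,N)=N^2\min\{\nu(h):\nu\text{ is a quasicode}\}.
\end{equation}
To obtain it, apply the minimax theorem to $\nu(h-g)-g(1)/N$, where $\nu$ is a positive measure of mass $1-1/N$ and $g$ is positive definite with $g_0=0$, and then take $f=g+\min(h-g)$. In particular, admitting infinite series in $A_{n,h}$ does not change $\cW_h$.

Let $s^*(n,N)$ be the least $s$ such that some quasicode is supported on $[-1,s]$. This is the full LP lower bound on the largest inner product in an $N$-point code.

\subsection{The first two levels}

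Let $\sigma$ be a finitely supported positive measure on $[-1,1)$ of mass $1-1/N$, with at least one node in $(-1,1)$. It is a \emph{$1/N$-quadrature rule exact for} a space of polynomials if $\sigma(f)=f_0-f(1)/N$ on that space. List its nodes as $t_1\le\dots\le t_\ell$, counting interior nodes twice and the node $-1$, if present, once. Put $g_j(t):=(t-t_1)\cdots(t-t_j)$ and $g_0:=1$.

\begin{definition}
We call $\sigma$ a \emph{Newton rule} if $\nu(g_j)\ge\sigma(g_j)$ for all $j<\ell$ and all quasicodes $\nu$.
\end{definition}

For $N>2$ Levenshtein's rule is a Newton rule with $\ell=\tau+1$, since it is exact for $\cP_\tau$ and $g_0,\dots,g_\tau$ are positive definite \cite{CK,ULB}. The second level ULB is proved by finding polynomials in $A_{n,g_j}$ that agree with $g_j$ at the nodes and on which the rule is exact \cite[Theorem 2.11 and Section 3]{Lift}. Whenever that proof applies, the second level rule is thus a Newton rule too.

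The largest node of Levenshtein's rule is less than $s^*(n,N)$ exactly when one of its \emph{test functions} $1/N+\sigma(P_j)$ is negative \cite{BDB}. If none is negative, the rule is a quasicode and the first level ULB already equals $\cW_h(n,N)$.

\subsection{The rate of the LP bound for maximal codes}

For a modulus $0<k<1$ let $\bK,\bE$ be the complete elliptic integrals, and let $\bK'$ be the complementary integral of the first kind. Define $\cR$ by
\begin{equation}\label{rate}
s(k)=\frac{\bK-\bE}{k\bK},\qquad
\cR(s(k))=\frac12\log\frac{\bK}\pi+\frac14\log k+\frac{\bK'\bigl(2\bE-(1-k^2)\bK\bigr)}{2\pi}.
\end{equation}
By Legendre's relation this is the function $F_{\rm S}$ of \cite[Theorem 1.1]{Sal}. It is an increasing homeomorphism of $(0,1)$ onto $(0,\infty)$, and
\begin{equation}\label{near1}
\cR(s)=\frac12\log\frac e{\pi(1-s)}+o(1),\qquad s\to1 .
\end{equation}
We put $\cR(0):=0$.

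\begin{theorem}[Salmon \cite{Sal}]\label{salmon}
Let $0<s<1$ and $0\le R<\cR(s)$. There is $c>0$ such that, for all large $n$, every positive definite polynomial $f$ with $f_0>0$ and $f(1)\le e^{nR}\mu(|f|)$ satisfies
\begin{equation}\label{conc}
\int_s^1|f|\,d\mu\le e^{-cn}\mu(|f|).
\end{equation}
\end{theorem}

This is the estimate behind the lower bound in \cite[Theorem 1.1]{Sal}. Lemmas 3.1 and 3.5 there give \eqref{conc} when $s$ exceeds the slope of an obstacle problem, and the solution of that problem gives \eqref{rate}. We use Theorem \ref{salmon} only for the upper bound in \eqref{sandwich}.

\section{Lifting in every dimension}

\subsection{One more node}

The next theorem gives a quadrature bound above the first level for every $(n,N)$ at which linear programming can improve that level. It also lifts the second level whenever its largest node is below $s^*(n,N)$. The new weight is found by compactness and is not explicit.

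\begin{theorem}\label{lift}
Let $\sigma$ be a Newton rule for $(n,N)$ with largest node $\alpha$, and let $\alpha<\beta<s^*(n,N)$. There is a positive measure $\sigma'$ with one more node than $\sigma$ and largest node $\beta$, agreeing with $\sigma$ on $\cP_{\ell-1}$, such that
\[
\cE_h(n,N)\ge\cW_h(n,N)\ge N^2\sigma'(h)\ge N^2\sigma(h)
\]
for every absolutely monotone $h$. The last inequality is strict unless $h\in\cP_{\ell-1}$. No positive measure with mass to the right of $s^*(n,N)$ satisfies the middle inequality for all $h$.
\end{theorem}

\begin{proof}
Put $W_m:=\cW_{h_m}(n,N)/N^2$. In Newton's formula
\begin{equation}\label{newton}
h_m(t)=\sum_{j<\ell}h_m[t_1,\dots,t_{j+1}]\,g_j(t)+h_m[t_1,\dots,t_\ell,t]\,g_\ell(t)
\end{equation}
the divided differences are nonnegative. Also $g_\ell\ge0$ on $[-1,1]$, with zeros exactly at the nodes. Hence $W_m\ge\sigma(h_m)$ for all $m$.

If $m\ge\ell$, all divided differences of positive order in \eqref{newton} are positive. A quasicode with $\nu(h_m)=\sigma(h_m)$ would then be supported on the nodes and agree with $\sigma$ on $\cP_{\ell-1}$. It would equal $\sigma$, contrary to $\alpha<s^*$. Thus $W_m>\sigma(h_m)$ for $m\ge\ell$. Moreover, $\int(t-\beta)_+d\nu$ has a positive minimum over quasicodes, so $W_m\ge c\,h_m(\beta)$ for some $c>0$ and all $m$.

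The weights and interior nodes of $\sigma$ are $\ell$ parameters. By uniqueness of Hermite interpolation, the map from them to the moments of orders $0,\dots,\ell-1$ has nonzero Jacobian. For small $\theta>0$ we can therefore add mass $\theta$ at $\beta$ and adjust the parameters so as to preserve these moments. Call the result $\sigma_\theta$; it tends to $\sigma$ as $\theta\to0$.

For small $\theta\le c/2$ we have $\sigma_\theta(h_m)\le\theta h_m(\beta)+h_m((\alpha+\beta)/2)$. This is at most $W_m$ for $m\ge m_0$, with $m_0$ independent of $\theta$. Decreasing $\theta$ gives $\sigma_\theta(h_m)\le W_m$ for $\ell\le m<m_0$ as well, and for $m<\ell$ nothing has changed. Take $\sigma'=\sigma_\theta$. By \eqref{newton}, $\sigma'(h_m)>\sigma(h_m)$ for $m\ge\ell$. The final assertion follows from $W_m\le h_m(s^*)$ as $m\to\infty$.
\end{proof}

\subsection{A special example: $12$ points on $\Sp^3$}

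One might hope that some level always solves the full program for all $h$, as happens for $24$ and $120$ points on $\Sp^3$ \cite{Lift}. The analogous statement fails in Hamming space \cite{CZ}, and it fails on spheres too.

\begin{theorem}\label{twelve}
No measure $\sigma$ satisfies $\cW_h(4,12)=12^2\sigma(h)$ for all absolutely monotone polynomials $h$.
\end{theorem}

\begin{proof}
Otherwise $\cW_h$ is additive in $h$, and a quasicode $\nu$ that is optimal for $h_3+h_4+h_5$ is optimal for each summand. We show that this is impossible. Here
\[
P_j(\cos\theta)=\frac{\sin(j+1)\theta}{(j+1)\sin\theta},\qquad P_7(t)=16t^7-24t^5+10t^3-t.
\]

For real $c$ put $c_2=\frac32c^2-\frac34$, $c_3=(1-2c+c_2)/11$, and $p(t)=t^3+ct^2+c_2t+c_3$. Define
\[
(M_0,M_1,M_2)=(11,-1,2),\qquad M_{i+3}=-cM_{i+2}-c_2M_{i+1}-c_3M_i ,
\]
so that $M_3=-1$. The polynomial $2M_7-3M_5-1$ in $c$ equals $0.00043\ldots$ at $0.6850$ and $-0.00038\ldots$ at $0.6852$. Fix a zero $c$ between these points. Then $p$ has three real zeros $z_i\approx-0.669,-0.246,0.230$. The weights with $\sum w_iz_i^j=M_j$ are $w_i\approx3.58,0.66,6.77$. Put $\nu^*=\frac1{12}\sum w_i\delta_{z_i}$.

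By construction $1+12\nu^*(P_j)=0$ for $j=1,2,3,7$. The remaining values with $j\le11$, rounded, are
\[
\begin{array}{c|ccccccc}
j&4&5&6&8&9&10&11\\\hline
1+12\nu^*(P_j)&0.77&2.79&0.79&1.08&1.05&1.67&1.04
\end{array}
\]
For $j\ge12$ the value is at least $1-12.5/13$, because $\sum w_i(1-z_i^2)^{-1/2}<12.5$. So $\nu^*$ is a quasicode, and the inequalities with $j\ne1,2,3,7$ survive small changes of its nodes and weights.

Since $\nu^*$ is exact for $\cP_3$ and $\nu(h_3)\le\nu^*(h_3)$, the quasicode $\nu$ is exact for $\cP_3$. Comparing coefficients gives
\[
G:=(2c-t)p^2\equiv\eta h_4-P_7/16\pmod{\cP_3},\qquad \eta=32(c^3+cc_2-c_3)>0 .
\]
As $\nu(h_4)\le\nu^*(h_4)$ and $\nu(P_7)\ge\nu^*(P_7)$, we get $\nu(G)\le\nu^*(G)=0$. But $2c>1$, so $\nu$ is supported on the $z_i$, and $\nu=\nu^*$.

Now consider the integrals of $1,t,t^2,t^3,P_7,h_5$ as functions of three nodes and three weights. If their Jacobian vanished at $\nu^*$, a nonzero combination of these six polynomials would be divisible by $p^2$. Having no $t^6$ term, it would be a multiple of $G$, which is impossible since $\eta\ne0$. Hence we can decrease the integral of $h_5$ while keeping the other five fixed. The perturbed measure is a quasicode, so $\nu^*$ is not optimal for $h_5$.
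\end{proof}

\section{A ULB from Lorentz boosts}

\begin{definition}
A \emph{kernel of height $b$} is a nonzero polynomial $K$, nonnegative on $[-1,1]$, such that $K$ and $(t-b)K$ are positive definite.
\end{definition}

A kernel of height $b$ also has every smaller height, and $\mu(tK)\ge bK_0$. Levenshtein's polynomial for the inner product $b$, divided by $t-b$, is an example. We show that every kernel gives a universal energy bound, with no information about its zeros.

Throughout this section $n\ge122$ and $\delta:=\sqrt{12/(n-2)}$, so that $9/\sqrt n\le3\delta\le11/\sqrt n<1$. We write $t=\tanh\xi$, and $\xi_v:=\operatorname{artanh}v$ for $v\in(-1,1)$.

\subsection{Boosts preserve positive definiteness}

Fix $m\ge1$. For $f\in\cP_m$ and $a=\tanh y$ put
\[
(B_yf)(t):=\Bigl(\frac{1+at}{1+a}\Bigr)^mf\Bigl(\frac{t+a}{1+at}\Bigr).
\]
Up to normalization, this is the classical action of a Lorentz boost on polynomials on the sphere. It preserves $\cP_m$ and the value at $1$, and it translates $f/h_m$:
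\begin{equation}\label{translate}
\frac{B_yf}{h_m}(\tanh\xi)=\frac f{h_m}\bigl(\tanh(\xi+y)\bigr).
\end{equation}

\begin{lemma}\label{boost}
If $f\in\cP_m$ is positive definite and $y\ge0$, then $B_yf$ is positive definite.
\end{lemma}

\begin{proof}
By \eqref{translate} the $B_y$ form a one-parameter group. Differentiation at $y=0$ shows that $B_y=e^{-my}e^{y\mathcal L}$, where $\mathcal Lf=(1-t^2)f'+mtf$. The recurrence and differentiation formulas for Gegenbauer polynomials give
\[
\mathcal LP_j=\frac{(m-j)(j+n-2)P_{j+1}+j(m+j+n-2)P_{j-1}}{2j+n-2}.
\]
Thus $\mathcal L$, and hence $e^{y\mathcal L}$, has a nonnegative matrix in the basis $P_0,\dots,P_m$.
\end{proof}

\subsection{The measure $h_m\,d\mu$}

We have $h_m\,d\mu=\omega(\xi)\,d\xi$, where, with $z=e^{-2\xi}$,
\[
\omega(\xi)=\gamma_nh_m(t)(1-t^2)^\kappa=\frac{\gamma_n(4z)^\kappa}{(1+z)^{m+2\kappa}},\qquad
(\log\omega)'=m(1-t)-(n-1)t .
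\]
So $\omega$ is log-concave. Its maximum is at $\bar\xi=\frac12\log(1+m/\kappa)$, that is, at $\bar t=m/(m+n-1)$. Put $\Omega(\xi):=\int_{-\infty}^\xi\omega$ and $\varrho:=\Omega/\omega$.

\begin{lemma}\label{logc}
The function $\varrho$ is nondecreasing, and so is $\omega(\xi-y)/\omega(\xi)$ for each $y\ge0$. Moreover, $\varrho(\xi)\le\delta$ for $\xi\le\bar\xi$, and $\int_\xi^\infty\omega\le\delta\omega(\xi)$ for $\xi\ge\bar\xi$.
\end{lemma}

\begin{proof}
Log-concavity gives the monotonicity statements, and also shows that $\int_\xi^\infty\omega/\omega(\xi)$ is nonincreasing. It remains to prove $b:=\int_\R\omega/\omega(\bar\xi)\le\delta$.

Under the probability density proportional to $\omega$, the variable $e^{2\xi}$ is a ratio of independent gamma variables with shapes $m+\kappa$ and $\kappa$. Hence
\[
\operatorname{Var}\xi\le\frac12\sum_{j\ge0}\frac1{(\kappa+j)^2}\le\frac1{n-2}.
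\]
A density bounded by $1/b$ has variance at least $b^2/12$, so $b\le\delta$.
\end{proof}

The next lemma is the reason why only the mean of $K\,d\mu$ will matter.

\begin{lemma}\label{minorant}
Let $0\le s<1$, $w=1-s^2$, and $L\ge\max\{n,mw\}$. Put
\[
u=\min\{s,\bar t\},\qquad \xi^*=\tfrac12\log(8m),\qquad Y=\log(18L),
\]
\[
\chi(\xi)=\frac{\Omega(\xi)-\Omega(\xi-Y)-\Omega(\xi_s)\mathbf 1_{[\xi_u,\xi^*]}(\xi)}{\omega(\xi)} .
\]
Then $\xi_u<\xi^*$, and there is $\beta\ge1/(9L)$ such that $1-u\le(1+\beta)w$ and
\begin{equation}\label{linear}
(t-u)\chi(\xi)\ge\beta(t-s-2\delta w),\qquad -1<t<1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\varrho(\xi_s)$ if $s\le\bar t$, and $\beta=\max\{\delta,(s-u)/w\}$ if $s>\bar t$. In both cases
\[
\varrho(\xi_u)\le\min\{\beta,\delta\},\qquad s-u\le\beta w,\qquad 1-u\le(1+\beta)w .
\]
On $[\xi_s-1/(3L),\xi_s]$ we have $1-t\le2w$ and so $(\log\omega)'\le3L$. Hence $\varrho(\xi_s)\ge1/(3eL)$, and $\beta\ge1/(9L)$ in both cases.

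Next, $e^{2(\xi^*-\bar\xi)}=8m\kappa/(m+\kappa)$ lies in $[e^2,4n]$, and $e^{2(\xi^*-\xi_s)}\le8L$. Therefore
\begin{equation}\label{order}
\xi^*-Y\le\xi_u\le\bar\xi\le\xi^*-1 .
\end{equation}
For $z=1/(8m)$ we have $(1+z)^{m+n-1}\le2(9/8)^{n-1}$, while
\[
(1+e^{2Y}z)^{m+n-1}\ge\binom{m+n-1}{n-1}(e^{2Y}z)^{n-1}\ge\Bigl(\frac{e^{2Y}}{8n}\Bigr)^{n-1}.
\]
It follows that
\begin{equation}\label{tail}
\omega(\xi^*-Y)/\omega(\xi^*)\le2(9ne^{-Y})^{n-1}\le2^{2-n}\le\delta/2 .
\end{equation}

We check \eqref{linear} on three intervals. If $\xi<\xi_u$, then $0\le\chi\le\varrho(\xi_u)\le\beta$, so $(t-u)\chi\ge\beta(t-u)\ge\beta(t-s)$.

If $\xi>\xi^*$, then $\omega$ decreases on $[\xi-1,\xi]$ by \eqref{order}, so $\chi\ge1$. Also $t-u\ge\beta(t-s)$. This is clear if $t\le s$ or $\beta\le1$, and otherwise $\beta(t-s)\le\beta w=s-u$.

Finally let $\xi_u\le\xi\le\xi^*$. By Lemma \ref{logc}, \eqref{order}, and \eqref{tail},
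\[
(t-u)\frac{\Omega(\xi-Y)}{\omega(\xi)}\le(1+\beta)w\min\{\beta,\delta\}\frac\delta2\le\beta\delta w .
\]
So it suffices to show that $\chi_1:=(\Omega(\xi)-\Omega(\xi_s))/\omega(\xi)$ satisfies
\begin{equation}\label{linear1}
(t-u)\chi_1\ge\beta(t-s-\delta w).
\end{equation}
We use that $t-s\le w(\xi-\xi_s)$ for $t\ge s$.

Suppose that $s\le\bar t$. Then $u=s$, $\beta\le\delta$, and $y:=\xi-\xi_s\ge0$. Since $(\log\Omega)'\ge1/\beta$ to the left of $\xi_s$,
\[
\chi_1=\int_0^y\frac{\omega(\xi-x)}{\omega(\xi)}\,dx\ge\int_0^y\frac{\omega(\xi_s-x)}{\omega(\xi_s)}\,dx
=\beta\Bigl(1-\frac{\Omega(\xi_s-y)}{\Omega(\xi_s)}\Bigr)\ge\beta(1-e^{-y/\beta}).
\]
As $(t-s)e^{-y/\beta}\le wye^{-y/\beta}\le\delta w$, this gives \eqref{linear1}.

Suppose that $s>\bar t=u$. For $t\le s$, Lemma \ref{logc} gives $\chi_1\ge-\delta$, so $(t-u)\chi_1\ge-\beta\delta w$. For $t\ge s$ we have $\chi_1\ge\xi-\xi_s\ge(t-s)/w\ge0$, because $\omega$ decreases. This settles $t\le s+\delta w$. For larger $t$ we have $t-u\ge\beta w$, and \eqref{linear1} follows again.
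\end{proof}

\subsection{The bound given by a kernel}

\begin{theorem}\label{transfer}
Let $n\ge122$, $0\le s<1$, and $w=1-s^2$. Let $K$ be a kernel of height $s+11w/\sqrt n$ and degree $d$. Put
\[
A=\frac{K(1)}{K_0},\qquad L=n\log(n+Aw^\kappa),\qquad M=\max\Bigl\{\frac1{\mu(h_d)},\,3L^2A\Bigr\}.
\]
Then, for every $N$ and every absolutely monotone $h$,
\[
\cE_h(n,N)\ge\cW_h(n,N)\ge N(N-M)\int_{-1}^sh\,d\mu .
\]
\end{theorem}

\begin{proof}
We may assume $N>M$ and $K_0=1$. Then $0\le K\le A$ and $\mu(tK)\ge s+3\delta w$. Note that $L\ge4n$. Fix a quasicode $\nu$ and an integer $m\ge0$, and put $I=\int_{-1}^sh_m\,d\mu$. By \eqref{dual} it is enough to prove $\nu(h_m)\ge(1-M/N)I$.

\emph{Small $m$.} If $\mu(h_m)\ge1/M$, then \eqref{delsarte} gives $\nu(h_m)\ge\mu(h_m)-1/N\ge(1-M/N)I$. From now on $\mu(h_m)<1/M$. Hence $m>d$ and $I=\Omega(\xi_s)<1/M$, and we prove that $\nu(h_m)\ge I$.

\emph{Large $m$.} Suppose that $mw>L$. Then $\bar t\ge s$, so $I\le\delta\omega(\xi_s)\le\delta nw^\kappa h_m(s)$. Put $s_1=s+\delta w$. The polynomial $(t-s_1)K$ is positive definite, is at most $wA\mathbf 1_{(s_1,1]}$, and has mean at least $2\delta w$. By \eqref{delsarte},
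\[
\nu((s_1,1])\ge2\delta/A-1/N\ge\delta/A .
\]
Moreover,
\[
h_m(s_1)/h_m(s)\ge(1+\delta w/2)^m\ge e^{\delta L/3}\ge(n+Aw^\kappa)^2\ge nAw^\kappa .
\]
Thus $\nu(h_m)\ge\delta h_m(s_1)/A\ge I$.

\emph{The remaining $m$.} Let $mw\le L$, and use the notation of Lemma \ref{minorant}. Put
\[
f=(t-u)K\in\cP_m,\qquad F=\int_0^YB_yf\,dy .
\]
By Lemma \ref{boost}, $F$ is positive definite, and $F(1)=Yf(1)$. With $\phi(\xi)=f(t)/h_m(t)$, formula \eqref{translate} gives $F(t)=h_m(t)\int_\xi^{\xi+Y}\phi$.

The function $\phi$ is nonpositive to the left of $\xi_u$ and nonnegative to the right. To the right of $\xi^*$ we have $h_m\ge e^{-1/8}$, so $\phi\le2f(1)$ there. Consequently
\[
F\le Zh_m\ \text{ on }[-1,1],\qquad Z:=\int_{\xi_u}^{\xi^*}\phi\,d\xi+2Yf(1)>0 .
\]
Fubini's theorem gives $F_0=\int_\R\phi(\xi)(\Omega(\xi)-\Omega(\xi-Y))\,d\xi$. Since $\phi\,\omega\,d\xi=f\,d\mu$, we obtain from \eqref{delsarte}
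\[
Z\bigl(\nu(h_m)-I\bigr)\ge F_0-\frac{F(1)}N-ZI=\int(t-u)\chi K\,d\mu-Yf(1)\Bigl(\frac1N+2I\Bigr).
\]
By \eqref{linear} and $K\ge0$, the integral is at least $\beta\delta w$. On the other hand $f(1)\le(1+\beta)wA\le10L\beta wA$, and $Y\le\sqrt L/2$. So the subtracted term is at most
\[
\frac{3Yf(1)}M\le\frac{10Y}L\,\beta w\le\frac5{2\sqrt n}\,\beta w\le\beta\delta w .
\]
Hence $\nu(h_m)\ge I$.
\end{proof}

\section{The top level ULB}

\subsection{Kernels of optimal rate}

The construction in this subsection is that of \cite[Chapter 2]{OAI}, and its optimal rate was found in \cite{Sal} (see also \cite{Sal2}). We give details because we need the degrees of the kernels and uniformity as $s\to1$.

Let $r\ge1$ and $\mathbf u=(u_1>u_2>\dots>u_{2r+1}>0)$. Put $x_j=u_j(1+u_j)$ and $H(u)=(1+u)\log(1+u)-u\log u$. For odd $j$ let
\[
R_j=\prod_{i\ne j}(1-x_i/x_j)^{(-1)^i}.
\]
These are the residues of $\prod_i(x-x_i)^{(-1)^i}$; they are positive and sum to $1$. Define
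\[
S(\mathbf u)=\sum_{j\ \rm odd}R_j\frac{2\sqrt{x_j}}{1+2u_j},\qquad \Phi(\mathbf u)=\sum_j(-1)^{j-1}H(u_j).
\]
Partial fractions give
\begin{equation}\label{Sint}
1-S(\mathbf u)=\frac2\pi\int_0^{\pi/2}\sin^2\theta\prod_j(4x_j+\sin^2\theta)^{(-1)^j}d\theta .
\end{equation}
Hence, as $u_1\to\infty$ with the other $u_j$ fixed, $(1+2u_1)^2(1-S(\mathbf u))$ decreases to a positive limit.

\begin{lemma}\label{kernels}
Fix $\eta>0$ and $a_0>u_2>\dots>u_{2r+1}>0$. For all large $n$ and all $u_1=a\ge a_0$ there is a kernel $K$ of height $1-(1+\eta)(1-S(\mathbf u))$ and degree $d$ with
\[
K(1)/K_0\le n^Ce^{(n-1)\Phi(\mathbf u)},\qquad 1/\mu(h_d)\le n^Ce^{(n-1)H(a)/2}.
\]
Neither $C$ nor the threshold for $n$ depends on $a$.
\end{lemma}

\begin{proof}
Let $SO(n-1)$ be the stabilizer of $o\in\Sp^{n-1}$. Let $U$ be its irreducible representation with highest weight $(\beta_1,\dots,\beta_r,0,\dots)$, where $\beta_i=\lfloor nu_{2i}\rfloor$. An irreducible representation $(\pi_\lambda,V_\lambda)$ of $SO(n)$ contains $U$ exactly when $\lambda=(\lambda_1,\dots,\lambda_{r+1},0,\dots)$ and
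\[
\lambda_1\ge\beta_1\ge\lambda_2\ge\dots\ge\beta_r\ge\lambda_{r+1}\ge0,
\]
and then it contains $U$ once. Let $\iota_\lambda:U\to V_\lambda$ be an equivariant isometry, and put
\[
D_\lambda=\dim V_\lambda/\dim U,\qquad e_\lambda(g)=\sqrt{D_\lambda}\,\iota_\lambda^*\pi_\lambda(g)\iota_\lambda,\qquad
k_{\lambda\lambda'}=\operatorname{tr}(e_\lambda e_{\lambda'}^*)/\dim U .
\]
The function $k_{\lambda\lambda'}$ is a positive multiple of the diagonal matrix coefficient of the $SO(n-1)$-fixed vector $\iota_\lambda\iota_{\lambda'}^*\in\operatorname{Hom}(V_{\lambda'},V_\lambda)$. It is therefore a positive definite polynomial in $t=\langle o,go\rangle$. Its degree is at most $\lambda_1+\lambda_1'$, the largest weight of a plane rotation on that space. Also $k_{\lambda\lambda'}(1)=\sqrt{D_\lambda D_{\lambda'}}$, and $\mu(k_{\lambda\lambda'})=\delta_{\lambda\lambda'}$ by Schur orthogonality.

Decomposing $\R^n\otimes V_\lambda$ gives $te_\lambda=\sum_{\lambda'}J_{\lambda\lambda'}e_{\lambda'}$. The matrix $J$ is symmetric and nonnegative, and its entries vanish unless $\lambda'$ arises from $\lambda$ by changing one coordinate by $1$. They are given by the Gelfand--Tsetlin formulas (see \cite[Chapter 18]{VK} and \cite[Chapter 2]{OAI}). Namely, put $l_j=\lambda_j+n/2-j$ and $b_j=\beta_j+\kappa-j$. If $\lambda_i$ is increased by $1$ and $v=l_i+\frac12$, then
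\begin{equation}\label{GT}
J_{\lambda\lambda'}^2=\frac{\bigl(v^2-(\kappa-r-1)^2\bigr)\prod_{j=1}^r(v^2-b_j^2)^2}
{(4v^2-1)\prod_{j\le r+1,\,j\ne i}\bigl(v^2-(l_j+\frac12)^2\bigr)\bigl(v^2-(l_j-\frac12)^2\bigr)} .
\end{equation}

Fix a large integer $T$. Put $T_1=\lceil Ta\rceil$, $T_i=T$ for $i>1$, and $\lambda_i^0=\lfloor nu_{2i-1}\rfloor$. On the box $|\lambda_i-\lambda_i^0|\le T_i$ let
\[
\psi_\lambda=\prod_i\cos\frac{\pi(\lambda_i-\lambda_i^0)}{2T_i},
\]
and let $\psi_\lambda=0$ elsewhere. Denote the $i$-th term of $S(\mathbf u)$ by $2c_i$; then $c_i=O(a^{-2})$ for $i>1$.

On the box, the entries of $J$ in direction $i$ equal $c_i+O_T(n^{-1}a^{-2})$. For $i>1$ this holds because each factor of \eqref{GT} has relative error $O_T(1/n)$. For $i=1$, divide each factor by $v^2$; it is then bounded away from $0$ and has error $O_T(n^{-1}a^{-2})$. In the interior of the box, the values of $\psi$ at the two neighbours of $\lambda$ in direction $i$ sum to $2\cos(\pi/2T_i)\psi_\lambda$. Hence, entrywise,
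\[
J\psi\ge\bigl(S(\mathbf u)-O(T^{-2}a^{-2})-O_T(n^{-1}a^{-2})\bigr)\psi .
\]
By \eqref{Sint}, $a^2(1-S(\mathbf u))$ is bounded away from $0$. For large $T$ and then large $n$ we therefore have $J\psi\ge b\psi$, where $b$ is the stated height. Now
\[
K=\sum\psi_\lambda\psi_{\lambda'}k_{\lambda\lambda'}=\frac{\|\sum\psi_\lambda e_\lambda\|_{\rm HS}^2}{\dim U}\ge0,\qquad
(t-b)K=\sum(J\psi-b\psi)_\lambda\psi_{\lambda'}k_{\lambda\lambda'},
\]
so $K$ is a kernel of height $b$.

By the Cauchy--Schwarz inequality, $K(1)/K_0$ is at most the sum of $D_\lambda$ over the $O(a)$ points of the box. Weyl's dimension formula and Stirling's formula give, uniformly in $a$,
\[
D_\lambda\le n^{O(1)}\prod_{i\le r+1}\binom{\lambda_i+n-2}{n-2}\Big/\prod_{i\le r}\binom{\beta_i+n-2}{n-2}\le n^{O(1)}a^{-2}e^{n\Phi(\mathbf u)} .
\]
Since $e^{\Phi(\mathbf u)}=O(a)$, the first estimate follows. Finally $d\le2p$ with $p=\lambda_1^0+T_1$, and $h_{2p}(t)\ge t^p$ for $t\ge0$. Thus
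\[
\mu(h_d)\ge\frac{\mu(|t|^p)}2=\frac{\Gamma(n/2)\,\Gamma((p+1)/2)}{2\sqrt\pi\,\Gamma((n+p)/2)}\ge n^{-O(1)}e^{-(n-1)H(a)/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lattice}
Let $0<k<1$, $q=e^{-\pi\bK'/\bK}$, and $u_j=q^j/(1-q^j)$. Then $\Phi(\mathbf u)\ge H(u_1)/2$ for every $r$. As $r\to\infty$, $S(\mathbf u)\to s(k)$ and $\Phi(\mathbf u)\to\cR(s(k))$.
\end{lemma}

\begin{proof}
The derivative of $H(1/(e^x-1))$ is $-x/(4\sinh^2(x/2))$, which increases. So $H(u_j)$ is a convex sequence decreasing to $0$, and its odd alternating partial sums are at least $H(u_1)/2$.

Put $\vartheta=\prod_{j\ge1}(1-q^j)^{(-1)^j}$. We use Jacobi's identities
\[
q^{1/2}\vartheta^4=\frac{k\bK^2}{\pi^2},\qquad
\sum_{j\ \rm odd}\frac{q^j}{(1-q^j)^2}=\frac{\bK(\bK-\bE)}{2\pi^2},\qquad
q\frac{dk}{dq}=\frac{2k(1-k^2)\bK^2}{\pi^2}.
\]
From $1-x_i/x_j=(1-q^{i+j})(1-q^{i-j})/(1-q^i)^2$ we find
\[
R_j\to\vartheta^{-4}q^{(j-1)/2}\frac{1+q^j}{(1-q^j)^2}.
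\]
Since $R_j\le1$ and $2\sqrt{x_j}/(1+2u_j)=2q^{j/2}/(1+q^j)$, dominated convergence and the first two identities give $S(\mathbf u)\to s(k)$.

Next, $H(u_j)=-\log(1-q^j)-ju_j\log q$, so $\Phi(\mathbf u)\to\log\vartheta-(\log q)\,q\frac d{dq}\log\vartheta$. The first and third identities, with $d\bK/dk=(\bE-(1-k^2)\bK)/(k(1-k^2))$, turn this limit into \eqref{rate}.
\end{proof}

\begin{lemma}\label{uniformM}
Let $\eta>0$. For all large $n$ and all $s\in[0,1)$, Theorem \ref{transfer} applies with some $M\le e^{(n-1)(\cR(s)+4\eta)}$.
\end{lemma}

\begin{proof}
Take $\mathbf u$ from Lemma \ref{lattice}, with $q$ close to $1$ and then $r$ large, and put $a_0=u_1$ and $s_0=S(\mathbf u)$. Now let $u_1=a$ vary over $[a_0,\infty)$. The inequality $\Phi\ge H(a)/2$ persists. The function $H(a)-\log(1+2a)$ has a limit at infinity, and $(1+2a)^2(1-S)$ decreases. By \eqref{near1} we may therefore choose $q$ and $r$ so that
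\[
\Phi\le\frac12\log\frac e{\pi(1-S)}+\eta\quad(a\ge a_0),\qquad
\cR(s)\ge\frac12\log\frac e{\pi(1-s)}-\eta\quad(s\ge s_0).
\]
Given $s\ge s_0$, choose $a$ with $1-S=(1-s)/(1+\eta)^2$. Then $\Phi\le\cR(s)+3\eta$. Lemma \ref{kernels} gives a kernel of height $1-(1-s)/(1+\eta)$, which exceeds $s+11(1-s^2)/\sqrt n$ for large $n$, uniformly in $s$.

For $s\in[0,s_0]$, Lemma \ref{lattice} gives $\mathbf u$ with $S>s$ and $H(u_1)/2\le\Phi<\cR(s)+3\eta$. Lemma \ref{kernels} then gives kernels of a fixed height above $s$. These serve a neighbourhood of $s$, so finitely many choices cover $[0,s_0]$.

In all cases $A$ and $1/\mu(h_d)$ are at most $n^{O(1)}e^{(n-1)(\cR(s)+3\eta)}$. Since $\cR(s)+\frac12\log(1-s^2)$ is bounded, $L=O(n^2)$, and the lemma follows.
\end{proof}

\subsection{Mass concentration for all cardinalities}

Near $s=1$ we supplement Theorem \ref{salmon} by a direct estimate, using the Laplace transform method of \cite{Sal}.

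\begin{lemma}\label{uniformC}
Let $\epsilon>0$. There is $c>0$ such that \eqref{conc} holds for all large $n$, all $s\in(0,1)$, and all positive definite $f$ with $f_0>0$ and $f(1)\le e^{(n-1)(\cR(s)-\epsilon)}\mu(|f|)$.
\end{lemma}

\begin{proof}
Normalize $\mu(|f|)=1$. Then $f(1)\ge1$, so $\cR(s)\ge\epsilon$. If $s$ stays away from $1$, apply Theorem \ref{salmon} at the points of a fine finite grid and use the continuity of $\cR$. By \eqref{near1} we may thus assume $f(1)\le(e^{1-\epsilon}/(\pi\Delta))^\kappa$, where $\Delta=1-s$.

Put $p=n/2-1$ and
\[
G(z)=\int f(t)e^{-(1+z)(1-t)/\Delta}\,d\mu(t),\qquad\operatorname{Re}z\ge0 .
\]
Then $|G|\le1$. Gegenbauer's integral is $\mu(P_je^{\zeta t})=\Gamma(p+1)(2/\zeta)^pI_{j+p}(\zeta)$. For $x=\operatorname{Re}\zeta>0$, Schl\"afli's integral for the Bessel function gives
\[
|I_{j+p}(\zeta)|\le\frac1\pi\int_0^\pi e^{x\cos\theta}d\theta+\frac1\pi\int_0^\infty e^{-x\cosh\theta}d\theta\le\frac{2e^x}{\sqrt x}.
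\]
Take $\zeta=(1+z)/\Delta$ and sum over $j$. By Stirling's formula, for large $n$,
\[
|G(z)|\le2f(1)\,\Gamma(p+1)(2/|z|)^p\Delta^\kappa\le(b/|z|)^p,\qquad b:=2e^{-\epsilon/2}p/\pi .
\]
The Poisson inequality in the right half-plane now yields
\[
\log|G(b(x+iy))|\le-\frac p\pi\int_\R\frac{x\log^+|v|}{x^2+(v-y)^2}\,dv\le-\frac{2px}\pi\int_1^\infty\frac{\log v}{x^2+v^2}\,dv .
\]
The second step holds because $\log^+|v|$ increases with $|v|$, while the Poisson kernel is symmetric and unimodal. The last integral tends to $1$ as $x\to0$; fix $x>0$ for which it is at least $e^{-\epsilon/4}$.

On the line $\operatorname{Re}z=bx$ we then have $|G|\le\min\{\exp(-e^{\epsilon/4}bx),(b/|z|)^p\}$. So the integral of $|G|$ over this line is $O(n)\exp(-e^{\epsilon/4}bx)$. By Fourier inversion, the density of $f\,d\mu$ in the variable $(1-t)/\Delta$ is $O(n)\exp(-(e^{\epsilon/4}-1)bx)$ on $[0,1]$. As $b$ is of order $n$, this proves \eqref{conc}.
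\end{proof}

\subsection{The top level bound and its optimality}

\begin{theorem}\label{main}
For every $\epsilon>0$ there are $c>0$ and $n_0$ such that the following hold for all $n\ge n_0$, $N\ge2$, $s\in(0,1)$, and all absolutely monotone $h$.
\begin{itemize}
\item[\rm(a)] If $\log N\ge(n-1)(\cR(s)+\epsilon)$, then
\[
\cE_h(n,N)\ge\cW_h(n,N)\ge(1-e^{-cn})N^2\int_{-1}^sh\,d\mu .
\]
\item[\rm(b)] If $\log N\le(n-1)(\cR(s)-\epsilon)$, then
\[
\cW_h(n,N)\le(1+e^{-cn})N^2\int_{-1}^sh\,d\mu .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Lemma \ref{uniformM} with $\eta=\epsilon/8$ gives $M/N\le e^{-(n-1)\epsilon/2}$ in Theorem \ref{transfer}.

(b) Let $f\in A_{n,h}$ have $f_0-f(1)/N>0$. Since $f(1)\ge f_0$, we have $f_0>0$ and $f(1)<N\mu(|f|)$, so Lemma \ref{uniformC} applies. Let $f^+$ be the positive part of $f$. Then $\mu(|f|)\le2\mu(f^+)$ and $f^+\le h$, whence
\[
\mu(f^+)\le\int_{-1}^sh\,d\mu+2e^{-cn}\mu(f^+).
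\]
As $f_0-f(1)/N\le\mu(f^+)$, the claim follows after decreasing $c$.
\end{proof}

\section{Illustration of the top level ULB: Gaussian potentials}

\subsection{Comparison with the first and second levels}

Let $\frac1n\log N\to R\in(0,\infty)$, and define $s_{\rm LP}$ and $s_{\rm L}$ by
\[
\cR(s_{\rm LP})=R=H(a),\qquad s_{\rm L}=\frac{2\sqrt{a(1+a)}}{1+2a}.
\]
Then $s_{\rm L}<s_{\rm LP}$, because the Kabatiansky--Levenshtein rate exceeds $\cR$ at every point \cite[Chapter 2]{OAI}. Put
\[
\Psi(\beta,s)=\max_{0\le t\le s}\bigl(\beta t+\tfrac12\log(1-t^2)\bigr).
\]

\begin{corollary}
Let $h(t)=e^{\beta nt}$ with $\beta>0$ fixed.
\begin{itemize}
\item[\rm(a)] $\cW_h(n,N)=N^2\exp(n\Psi(\beta,s_{\rm LP})+o(n))$.
\item[\rm(b)] If $\beta<s_{\rm LP}/(1-s_{\rm LP}^2)$, then $\cE_h(n,N)=(1+o(1))N^2\mu(h)$.
\item[\rm(c)] If $\beta>s_{\rm L}/(1-s_{\rm L}^2)$, every LP bound of degree at most $\tau(n,N)+o(n)$ is at most $N^2\exp(n\Psi(\beta,s_{\rm L})+o(n))$. In particular, the first and second level ULB are exponentially smaller than the bound in {\rm(a)}.
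\end{itemize}
\end{corollary}

\begin{proof}
The normalized measure $h\,d\mu$ concentrates where $t/(1-t^2)=\beta$. Theorem \ref{main} and Laplace's method give (a) and the lower bound in (b). Independent uniform points give the upper bound in (b).

For (c), let $\sigma$ be a Gauss rule for $\mu$ with $an+o(n)$ nodes that is exact in the degree considered. Its largest node is $s_{\rm L}+o(1)$ \cite{KL}. The LP bound is at most $N^2\sigma(h)$, since $f_0=\sigma(f)\le\sigma(h)$. Gauss rules underestimate the integrals of absolutely monotone functions. With $\beta'=s_{\rm L}/(1-s_{\rm L}^2)$ we therefore get
\[
\sigma(h)\le e^{(\beta-\beta')n(s_{\rm L}+o(1))}\mu(e^{\beta'nt})=e^{n\Psi(\beta,s_{\rm L})+o(n)}.\qedhere
\]
\end{proof}

\subsection{The Gaussian core model}

Let $B_T$ be the ball of radius $T$ about $0$ in $\R^d$. A set $C\subset\R^d$ has density $\rho$ if $|C\cap B_T|/\operatorname{vol}B_T\to\rho$. Its lower energy is $\liminf_{T\to\infty}E_T$, where
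\[
E_T=\frac1{|C\cap B_T|}\sum_{x,y\in C\cap B_T,\ x\ne y}e^{-\alpha|x-y|^2}.
\]
Cohn and de Courcy-Ireland \cite[Theorem 1.2]{CdCI} used the Euclidean analogue of the first level ULB (see also \cite{HMS}) to show that the minimal energy is $(\rho+o(1))(\pi/\alpha)^{d/2}$ as $d\to\infty$, provided $\alpha<4\pi/e=4.62\ldots$. They showed that this fails for $\alpha>\pi e$ and left the range in between open. Since Theorem \ref{main} is uniform in $N$, it applies to this problem.

\begin{corollary}
For every $\epsilon>0$ there is $c>0$ such that, for all large $d$ and all $\alpha,\rho>0$, every subset of $\R^d$ of density $\rho$ has lower energy at least
\[
(1-e^{-cd})\,\rho\int_{|x|\ge r}e^{-\alpha|x|^2}dx,\qquad r=(1+\epsilon)\rho^{-1/d}\frac{\sqrt d}\pi .
\]
In particular, for fixed $\rho$ and $\alpha<\pi^2/2=4.93\ldots$, the minimal energy is $(\rho+o(1))(\pi/\alpha)^{d/2}$.
\end{corollary}

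\begin{proof}
By scaling assume $\rho=1$. Let $Q$ be a cube of side $L$ centred at $0$, and let $z$ be uniform in $B_{T+L\sqrt d}$. The random set $((C\cap B_T)-z)\cap Q$ has constant intensity $\rho_T$, which tends to $1$ as $T\to\infty$. Its expected total energy is at most $\rho_TE_TL^d$. Take $T$ so large that $\rho_T\ge1/2$.

Consider a sphere of radius $R\to\infty$ in $\R^{d+1}$, of area $V$. Cover all but $o(V)$ of it by disjoint $(1+o(1))$-bi-Lipschitz images of $Q$, and fill them with independent copies of the random set. The number $N$ of points satisfies $N/V\to\rho_T$ in probability. The expected energy is at most $(\rho_TE_T+\rho_T^2\theta_L+o(1))V$, where
\[
\theta_L=L^{-d}\int_Q\int_{\R^d\setminus Q}e^{-\alpha|x-y|^2}dy\,dx
\]
accounts for pairs in different cubes and tends to $0$ as $L\to\infty$.

Take $n=d+1$, $h(t)=e^{-2\alpha R^2(1-t)}$, and $1-s=r^2/(2R^2)$. The ratio $V^{1/d}/R$ is asymptotic to $\sqrt{2\pi e/d}$ as $d\to\infty$, while $e^{\cR(s)}/R\to\sqrt{2e/\pi}/r$ as $R\to\infty$, by \eqref{near1}. For large $d$, Theorem \ref{main}(a) therefore applies with probability tending to $1$, with $\frac12\log(1+\epsilon)$ in place of $\epsilon$. Since $V\int_{-1}^sh\,d\mu\to\int_{|x|\ge r}e^{-\alpha|x|^2}dx$, we obtain
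\[
\rho_TE_T+\rho_T^2\theta_L\ge(1-e^{-cd})\rho_T^2\int_{|x|\ge r}e^{-\alpha|x|^2}dx .
\]
Let $T\to\infty$ and then $L\to\infty$.

The Gaussian mass concentrates at $|x|^2=d/(2\alpha)$, which lies beyond $r^2$ if $\alpha<\pi^2/2$ and $\epsilon$ is small. This gives the lower bound in the last assertion. Random lattices give the upper bound, by Siegel's mean value theorem as in \cite{CdCI}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDB} P. Boyvalenkov, D. Danev, S. Bumova, Upper bounds on the minimum distance of spherical codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1576--1581.

\bibitem{ULB} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Universal lower bounds for potential energy of spherical codes, \emph{Constr. Approx.} 44 (2016), 385--415.

\bibitem{Lift} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Bounds for spherical codes: the Levenshtein framework lifted, arXiv:1906.03062.

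\bibitem{CdCI} H. Cohn, M. de Courcy-Ireland, The Gaussian core model in high dimensions, \emph{Duke Math. J.} 167 (2018), 2417--2455.

\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CZ} H. Cohn, Y. Zhao, Energy-minimizing error-correcting codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 7442--7450.

\bibitem{HMS} D. Hardin, T. Michaels, E. Saff, Asymptotic linear programming lower bounds for the energy of minimizing Riesz and Gauss configurations, \emph{Mathematika} 65 (2019), 157--180.

\bibitem{KL} G. A. Kabatiansky, V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Probl. Inform. Transm.} 14 (1978), 1--17.

\bibitem{Lev} V. I. Levenshtein, Universal bounds for codes and designs, in \emph{Handbook of Coding Theory}, Elsevier, 1998, 499--648.

\bibitem{OAI} OpenAI, \emph{Ten Advances in Mathematics and Theoretical Computer Science}, 2026, \texttt{cdn.openai.com/pdf/ten-proofs-oai.pdf}.

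\bibitem{Sal} A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.

\bibitem{Sal2} A. Salmon, The linear programming exponent of spherical designs, arXiv:2612.00830.

\bibitem{VK} N. Ja. Vilenkin, A. U. Klimyk, \emph{Representation of Lie Groups and Special Functions}, Vol. 3, Kluwer, 1992.

\bibitem{Y} V. A. Yudin, Minimal potential energy of a point system of charges, \emph{Diskret. Mat.} 4 (1992), 115--121.

\end{thebibliography}
\end{document}
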